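\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\fin}{end}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Degree Bounds on Cycles]{Degree Bounds on Cycles and a Theorem of Chardin and Symonds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chardin and Symonds proved two bounds on the degrees of the syzygies of a ring of invariants of a finite group. We obtain both from one short induction, in which a variable is set equal to zero and a cycle is lifted. No spectral sequence, local cohomology, regularity or long exact sequence is used.

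The same induction gives their bounds for the resolution of the residue field.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite group $G$ acting linearly on a standard graded polynomial ring $B=k[V]=k[y_1,\ldots,y_n]$ over a field $k$. Write $R=B^G$ for the invariants and $I=R_+B$ for the Hilbert ideal, and let $\tau=\tau_G(V)$ be the least positive integer with $B_\tau\subseteq I$. We assume that $R\hookrightarrow B$ splits as a map of $R$-modules. By averaging, this is automatic in the non-modular case, where $|G|$ is invertible in $k$. The inequality $\tau\leq|G|$ is then known: see Fleischmann \cite{fleischmann}, Fogarty \cite{fogarty} and Derksen and Sidman \cite{ds} for the non-modular case, and Broer \cite[Lemma 6]{broer} in general.

Choose minimal homogeneous generators $f_1,\ldots,f_r$ of the algebra $R$, and present $R$ as a quotient of $S=k[x_1,\ldots,x_r]$, where $x_j$ maps to $f_j$ and has the same degree. For a graded module $M$ over a graded algebra $A$, the top degree of $\Tor^A_i(M,k)$ is denoted by $t^A_i(M)$.

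Derksen \cite{derksen} conjectured that $t^S_i(R)\leq(i+1)\tau$ in the non-modular case, and settled $i=1$. Snowden \cite{snowden} obtained the bound $i|G|^3$ in characteristic zero. Chardin and Symonds \cite{cs} then disproved the conjecture and established the following replacement.

\begin{theorem}[Chardin and Symonds]
\label{t:main}
If $R\hookrightarrow B$ is split, in particular in the non-modular case, then for all $i\geq0$
\[
t^S_i(R)\leq(i+1)\tau+i-1\leq(i+1)|G|+i-1.
\]
If also $t^B_1(I)\leq\tau$, then
\[
t^S_i(R)\leq(i+1)\tau-1\leq(i+1)|G|-1.
\]
\end{theorem}

In the arXiv version of \cite{cs} the extra hypothesis is printed as $t^S_1(I)\leq\tau$, whereas the proofs there use $t^B_1(I)\leq\tau$. Remark~\ref{r:literal} shows that our proof covers the printed version too.

They also bounded the resolution of $k$ over $R$.

\begin{theorem}[Chardin and Symonds]
\label{t:R}
If $R\hookrightarrow B$ is split, then $t^R_0(k)=0$, $t^R_1(k)\leq\tau$, and $t^R_i(k)\leq i\tau+i-2$ for $i\geq2$. If also $t^B_1(I)\leq\tau$, then $t^R_i(k)\leq i\tau-1$ for $i\geq2$.
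\end{theorem}

Our aim is a simpler proof of these results. Two proofs of Theorem~\ref{t:main} are given in \cite{cs}, one through spectral sequences in local cohomology and one through the change of rings spectral sequence. We know of no other published proof of its second half. The first half also follows from a short argument of Bruns, Conca and R\"omer \cite[Propositions 3.2 and 3.3]{bcr2}, which follows Castelnuovo--Mumford regularity through two exact sequences. That argument raises the bound by $\tau+1$ at each step, and so does not reach the second half. These methods all control the higher syzygies of the cycles or of the homology in order to control the generators. Ours deals with generators alone. It is a direct calculation with one cycle (Proposition~\ref{p:cycles}), and it is the same calculation for both halves of both theorems.

Section~\ref{s:pre} recalls the standard reduction to Koszul homology. Theorem~\ref{t:main} is proved in Section~\ref{s:cycles} and Theorem~\ref{t:R} in Section~\ref{s:k}. The plan of bounding the generators of the cycles and then using the fact that $I$ kills homology is not new: it appears in \cite{derksen} for $i=1$, and in \cite{bcr1,bcr2,cs} in general. Induction on the number of variables is applied to Koszul cycles in \cite[Proposition 3.7]{bcr2}, for strongly stable monomial ideals. What we add is a lifting step that works for arbitrary ideals. For finer results on the regularity of Koszul cycles see \cite{cm,ln}, and for noncommutative analogues see \cite{kwz}.

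\section{Preliminaries}
\label{s:pre}

Modules, ideals and elements are homogeneous. We put $\m=(y_1,\ldots,y_n)$ and write $\fin M$ for the supremum of the degrees in which $M$ is non-zero. The cycles of a complex $(L,\partial)$ are denoted by $Z_i(L)$, or just $Z_i$.

Let $K=K(f;B)$ be the Koszul complex of $f_1,\ldots,f_r$ over $B$. It is the exterior algebra on a free module with basis $e_1,\ldots,e_r$, where $\deg e_j=\deg f_j$ and $\partial e_j=f_j$. Since $\partial(e_j\wedge u)+e_j\wedge\partial u=f_ju$, multiplication by any element of $I$ is null-homotopic on $K$.

Fix an $R$-linear retraction $\pi\colon B\to R$. Passing to its component of degree zero, we may assume that it preserves degrees. The three facts below are well known and are also the starting point of \cite{cs}; we include proofs for completeness. The identity used for the first is due to Benson (see \cite{fogarty}).

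\begin{lemma}
\label{l:standard}
We have
\begin{enumerate}
\item $\tau\leq|G|$,
\item $\deg f_j\leq\tau$ for all $j$, and
\item $t^S_i(R)\leq\fin H_i(K)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ be the field of fractions of $B$. The map $\pi$ extends to an $E^G$-linear endomorphism of $E$, so by Galois theory $\pi=\sum_{h\in G}\theta_hh$ with $\theta_h\in E$. (For the averaging operator, $\theta_h=1/|G|$.) Take any linear forms $\ell_g$, indexed by $g\in G$. For each $h$ the product $\prod_g(\ell_g-hg\ell_g)$ has a zero factor. Expand it, multiply by $\theta_h$ and sum over $h$ to get
\[
\sum_{X\subseteq G}(-1)^{|X|}\Bigl(\prod_{g\notin X}\ell_g\Bigr)\,\pi\Bigl(\prod_{g\in X}g\ell_g\Bigr)=0.
\]
The terms with $X\neq\emptyset$ lie in $I$, hence so does the remaining term $\prod_g\ell_g$.

(2) An invariant of degree greater than $\tau$ lies in $\m I$, so it has the form $\sum b_jf_j$ with $b_j\in\m$. It therefore equals $\sum\pi(b_j)f_j\in R_+^2$, and is not a minimal generator.

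(3) The Koszul complex of $x_1,\ldots,x_r$ resolves $k$ over $S$, so $\Tor^S_i(B,k)=H_i(K)$. This has $\Tor^S_i(R,k)$ as a direct summand.
\end{proof}

\section{A General Bound for Cycles}
\label{s:cycles}

Let
\[
\Omega=\Bigl\{(\omega_1,\ldots,\omega_n)\in B(-1)^n \ \Big|\ \sum_a y_a\omega_a=0\Bigr\}
\]
be the module of relations among the variables; an element of degree $d$ has entries of degree $d-1$. It is generated by the relations $y_b\epsilon_a-y_a\epsilon_b$ of degree $2$, where $\epsilon_1,\ldots,\epsilon_n$ is the standard basis. The two halves of Theorem~\ref{t:main} differ only in the value of $c$ for which
\begin{equation}
\label{e:c}
\Omega_d\subseteq I\Omega\quad\text{for all } d>c.
\end{equation}

\begin{lemma}
\label{l:omega}
Condition \eqref{e:c} holds with $c=\tau+1$. If $t^B_1(I)\leq\tau$, it holds with $c=\tau$.
\end{lemma}

\begin{proof}
For $d\geq\tau+2$ we have $\Omega_d=B_{d-2}\Omega_2\subseteq I\Omega$.

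Now suppose that $t^B_1(I)\leq\tau$. Thus the module $N$ of relations among minimal generators $g_1,\ldots,g_m$ of $I$ is generated in degrees at most $\tau$. Let $\omega\in\Omega_{\tau+1}$. Its entries lie in $B_\tau\subseteq I$, say $\omega_a=\sum_jb_{aj}g_j$; put $b_a=(b_{a1},\ldots,b_{am})$. Then $s=\sum_ay_ab_a$ lies in $N_{\tau+1}\subseteq\m N$, so $s=\sum_ay_as_a$ with $s_a\in N$. Replacing $b_a$ by $b_a-s_a$, we may assume that $s=0$. This says that each $(b_{1j},\ldots,b_{nj})$ lies in $\Omega$, and so $\omega=\sum_jg_j(b_{1j},\ldots,b_{nj})\in I\Omega$.
\end{proof}

The next proposition contains the whole argument. In it, $I$ may be any ideal of $B$.

\begin{proposition}
\label{p:cycles}
Suppose that $I$ and $c$ satisfy \eqref{e:c}. Let $\cdots\to L_1\to L_0\to0$ be a complex of free $B$-modules on which multiplication by each element of $I$ is null-homotopic. If $L_j$ is generated in degrees at most $jc$ for $0\leq j\leq i$, then $Z_i$ is generated in degrees at most $ic$.
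\end{proposition}

\begin{proof}
We use induction on $n+i$. If $i=0$ then $Z_i=L_0$, and if $n=0$ then $L_i$ vanishes above degree $ic$. So let $n,i\geq1$ and let $z\in Z_i$ have degree $d>ic$. We must show that $z\in\m Z_i$.

Setting $y_n=0$ preserves the hypotheses: homotopies descend to $L/y_nL$, and \eqref{e:c} is inherited because every relation among $y_1,\ldots,y_{n-1}$ is the image of an element of $\Omega$. By induction, the image of $z$ in $L/y_nL$ is a combination of cycles with coefficients $y_1,\ldots,y_{n-1}$. Lifting these cycles to $L$ gives
\[
z=y_1u_1+\cdots+y_nu_n,\qquad \partial u_a=y_nw_a\quad(a<n),
\]
with $u_a\in L_i$ and $w_a\in L_{i-1}$. Cancel $y_n$ from the equations $\partial^2u_a=0$ and $\partial z=0$. We find that the $w_a$ are cycles and that $\partial u_n=-\sum_{a<n}y_aw_a$. Hence the $n$-tuple $u=(u_1,\ldots,u_n)$ satisfies
\[
\partial u=\sum_{a<n}(y_n\epsilon_a-y_a\epsilon_n)\,w_a,
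\]
where, for $\omega\in\Omega$, the product $\omega w$ means $(\omega_1w,\ldots,\omega_nw)$.

By induction again, $Z_{i-1}$ is generated in degrees at most $(i-1)c$. Writing the $w_a$ in terms of such generators, we express $\partial u$ as a sum of terms $\omega w$ with $w\in Z_{i-1}$ and $\omega\in\Omega$ of degree at least $d-(i-1)c>c$. Each such $\omega$ lies in $I\Omega$, by \eqref{e:c}, and $IZ_{i-1}\subseteq\partial L_i$. Therefore $\partial u=\partial v$, where $v=(v_1,\ldots,v_n)$ is a sum of terms $\omega'p$ with $\omega'\in\Omega$ and $p\in L_i$. The entries of $u-v$ are cycles, and $\sum_ay_av_a=0$ by the definition of $\Omega$. So
\[
z=\sum_ay_a(u_a-v_a)\in\m Z_i. \qedhere
\]
\end{proof}

\begin{corollary}
\label{c:end}
If in addition $B_\tau\subseteq I$, then
\[
\fin H_i(L)\leq\fin(Z_i/IZ_i)\leq ic+\tau-1.
\]
\end{corollary}

\begin{proof}
The elements of $IZ_i$ are boundaries. A cycle of degree at least $ic+\tau$ is a combination of the generators of $Z_i$ with coefficients of degree at least $\tau$, so it lies in $IZ_i$.
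\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $c=\tau+1$ for the first half and $c=\tau$ for the second, so that \eqref{e:c} holds by Lemma~\ref{l:omega}. By Lemma~\ref{l:standard}(2), $K_j$ is generated in degrees at most $j\tau\leq jc$. Lemma~\ref{l:standard}(3) and Corollary~\ref{c:end} now give
\[
t^S_i(R)\leq\fin H_i(K)\leq ic+\tau-1,
\]
which is $(i+1)\tau+i-1$ in the first case and $(i+1)\tau-1$ in the second. The bounds in terms of $|G|$ follow from Lemma~\ref{l:standard}(1).
\end{proof}

\begin{remark}
For the first half alone, $\Omega$ and Lemma~\ref{l:omega} can be omitted. When $c=\tau+1$, the cycles $w_a$ above have degree $d-2\geq(i-1)c+\tau$, so by induction they are boundaries, say $w_a=\partial p_a$. Then
\[
z=\sum_{a<n}y_a(u_a-y_np_a)+y_n\Bigl(u_n+\sum_{a<n}y_ap_a\Bigr),
\]
and every bracket is a cycle.
\end{remark}

\begin{remark}
\label{r:literal}
The second half of Theorem~\ref{t:main} also holds if the hypothesis is read as $t^S_1(I)\leq\tau$. There is nothing to prove if $S\to R$ is an isomorphism. Otherwise its kernel annihilates $I$, so $I$ has no non-zero free summand over $S$. In a minimal presentation of $I$ over $S$, a generator of degree at least $\tau$ would occur in no relation, and would span a free summand. Hence there is no such generator, and $B_\tau=I_\tau\subseteq S_+I=\sum_jf_jI$.

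We may therefore repeat the proof of Lemma~\ref{l:omega} with the $f_j$ in place of the $g_j$, with $N=Z_1(K)$, and with all $b_{aj}\in I$. Now $s$ is a $1$-cycle of degree $\tau+1$ in the complex $IK$, whose homology is $\Tor^S(I,k)$. Thus $s\in\partial(IK_2)\subseteq\m N$, which is all that the proof requires. So \eqref{e:c} holds with $c=\tau$, and we conclude as before.
\end{remark}

\section{The Resolution of the Residue Field}
\label{s:k}

Corollary~\ref{c:end} can also be applied to a resolution of $k$ over $R$, one term at a time.

\begin{proof}[Proof of Theorem~\ref{t:R}]
Take $c=\tau+1$ or $c=\tau$ as before. Let $F$ be the minimal free resolution of $k$ over $R$, and put $L=F\otimes_RB$. Each $f_j$ annihilates $k$, so it acts null-homotopically on $F$. Hence every element of $I$ acts null-homotopically on $L$. We have $t^R_0(k)=0$, and $t^R_1(k)\leq\tau\leq c$ by Lemma~\ref{l:standard}(2).

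Let $i\geq1$ and suppose that $t^R_j(k)\leq jc$ for all $j\leq i$. The splitting makes $F$ a direct summand of $L$ as a complex of $R$-modules. So $\Tor^R_{i+1}(k,k)\cong Z_i(F)/R_+Z_i(F)$ is a direct summand of $Z_i(L)/IZ_i(L)$, and Corollary~\ref{c:end} gives
\[
t^R_{i+1}(k)\leq ic+\tau-1.
\]
This is at most $(i+1)c$, so the induction continues. Thus $t^R_i(k)\leq(i-1)c+\tau-1$ for all $i\geq2$, and the two values of $c$ give the two stated bounds.
\end{proof}

\end{document}
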